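\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Linearization of germs of holomorphic diffeomorphisms on a monomial ideal: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Stolovitch asserts that, under a Brjuno condition, commuting germs of holomorphic diffeomorphisms which are formally linearizable on a monomial ideal are holomorphically linearizable on it. We show by an example in $\C^3$ that this is false without a restriction on the ideal. We add such a restriction and give a short, self-contained proof of the corrected theorem.

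The restriction is satisfied by the zero ideal and by the resonant ideal. It also holds in the application to intersecting totally real manifolds, which we recover.
\end{abstract}

\section{Introduction}

This article concerns the convergence of a formal change of coordinates which makes a family of germs of diffeomorphisms of $(\C^n,0)$ linear modulo a monomial ideal $\I$. When it converges, it carries the zero set of $\I$ to an invariant analytic set on which the dynamics is linear. Our purpose is to give a simpler proof of the main result of L.~Stolovitch on this question \cite[Theorem 2.1]{Sto15}.

That result cannot be proved exactly as it is printed: Example \ref{ex} satisfies all its hypotheses and violates its conclusion. We therefore add one hypothesis, which we call admissibility of the ideal. It holds in both corollaries drawn from the theorem in \cite[\S2]{Sto15} and in the straightening theorem for totally real manifolds. It is necessary for a radical ideal and a single map whose eigenvalues are irrational rotations. In the other respects our statement is at least as strong as the original. In particular, only the small divisors of monomials outside $\I$ have to be controlled, whether or not $\I$ is ``properly embedded''.

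The subject goes back to C.~L.~Siegel \cite{Sie42} and A.~D.~Brjuno \cite{Brj71}. Their majorant method was applied to invariant manifolds by J.~P\"oschel \cite{Pos86} and to monomial ideals in \cite{Sto94,Sto15}. For the zero ideal in the presence of resonances, see H.~R\"ussmann \cite{Rus02} for one map and J.~Raissy \cite{Rai13} for families. Short iterative proofs in one variable are given in \cite{Ber23,GM26}. Brjuno knew that formal invariant sets of resonant vector fields may diverge, and proposed smaller sets that should be analytic \cite{Brj74,Brj75}. M.~Mart\'{\i}n-Vega and D.~Panazzolo \cite{MP26} prove such a statement for vector fields preserving the coordinate hyperplanes.

The proof in \cite{Sto15} uses a majorant equation, products of small divisors maximized over all iterated decompositions of a multiindex, and Brjuno's counting lemma for these products. Four of its steps are quoted from \cite{Sto94}. We replace all this by an induction on a single inequality. The terms of degrees $N+1,\dots,2N$ of the formal solution satisfy a \emph{linear} system, so small divisors are multiplied only along chains. A chain is estimated by cutting it in two. There are no successive changes of coordinates either.

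The ingredients have a history. Doubling the degree while shrinking the radius is Brjuno's iterative method, explained in \cite{Ber23}. Factoring the Jacobian matrix out of the unknown is a standard device of KAM theory \cite{Lla01}. Lemma \ref{sep} adapts Siegel's observation that very small divisors lie far apart, which is also the basis of \cite{Pos86,Sto15}. Products along chains already occur in \cite{Sie42}, and our halving argument is an elementary relative of the multiscale estimates of \cite{FS83}.

\section{Families of diffeomorphisms of $(\C^n,0)$ and their linearization on an ideal}

Let $D=\{D_i\}_{1\le i\le l}$ be invertible matrices $D_i=\mathrm{diag}(\mu_{i,1},\dots,\mu_{i,n})$. Let $F=\{F_i\}$ be germs of holomorphic diffeomorphisms of $(\C^n,0)$, written as
$$
F_i(x)=D_i\bigl(x+f_i(x)\bigr),\qquad f_i(x)=O(|x|^2).
$$
Let $\I$ be a proper ideal of $\C\{x_1,\dots,x_n\}$ generated by monomials. For formal maps $U,V$ we write $U\equiv V$ if every monomial of $U-V$ lies in $\I$. For convergent maps this means that $U-V\in\I^n$. The Jacobian matrix of $U$ is denoted by $U'$. For $Q\in\N^n$ we put $|Q|=\sum q_j$ and $\mu_i^Q=\prod_j\mu_{i,j}^{q_j}$, and $E_1,\dots,E_n$ is the canonical basis of $\N^n$.

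A \textbf{site} is a pair $s=(Q,j)$ with $|Q|\ge2$ and $1\le j\le n$. Its degree is $|s|=|Q|$, and $U_s$ denotes the coefficient of $x^Q$ in the $j$-th component of $U$. The site is \textbf{resonant} if $\mu_i^Q=\mu_{i,j}$ for all $i$. It is \textbf{active} if it is not resonant and $x^Q\notin\I$. A monomial $x^P\ne1$ is \textbf{invariant} if $\mu_i^P=1$ for all $i$. Let $\omega_k$ be the least of $1$ and of the numbers $\max_i|\mu_i^Q-\mu_{i,j}|$, where $(Q,j)$ is active and $|Q|\le2^k$.

\begin{definition}
\begin{enumerate}
\item $D$ is \textbf{diophantine on $\I$} if $\sum_{k\ge1}2^{-k}\ln(1/\omega_k)<\infty$.
\item A formal map $\Phi=\Id+\phi$, with $\phi$ of order at least $2$, \textbf{linearizes $F$ on $\I$} if $\Phi^{-1}\circ F_i\circ\Phi\equiv D_i$ for all $i$. It is \textbf{normalized} if $\phi_s=0$ at every inactive site.
\item $F$ is \textbf{formally linearizable on $\I$} if it is linearized on $\I$ by some $\Phi$ with $\phi_s=0$ at every resonant site.
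\item $\I$ is \textbf{compatible} with an antilinear involution $\rho$ of $\C^n$ if $g\mapsto\overline{g\circ\rho}$ preserves both the series with all their monomials in $\I$ and the series with none in $\I$.
\item $\I$ is \textbf{admissible} if, for each invariant monomial $x^P$, the monomials $x_1x^P,\dots,x_nx^P$ are either all in $\I$ or all outside $\I$.
\end{enumerate}
\end{definition}

The first four notions come from \cite{Sto15}. Definition 2.2 there writes the conjugacy in the opposite direction; we use the direction in which $\Phi$ is constructed and normalized in the proof given there.

\begin{theorem}\label{main}
Let $\I$ be an admissible monomial ideal on which $D$ is diophantine and $F$ is formally linearizable. Then exactly one normalized $\Phi$ linearizes $F$ on $\I$, and this $\Phi$ is holomorphic.

Suppose in addition that $\I$ is compatible with an antilinear involution $\rho$, and that each $\rho\circ F_i\circ\rho$ lies in the group generated by $F$. Then $\Phi\circ\rho=\rho\circ\Phi$.
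\end{theorem}

\begin{remark}
Admissibility is the only hypothesis absent from \cite[Theorem 2.1]{Sto15}. That theorem requires $D$ to be diophantine on $(0)$, a stronger condition, unless $\I$ is properly embedded, meaning that its generators omit some variable. It also requires that the $F_i$ commute and that $\rho$ preserve the nonlinear centralizer of $D$. We use none of these assumptions.
\end{remark}

\begin{remark}\label{adm}
The zero ideal is admissible. So is every monomial ideal containing the \emph{resonant ideal}, which is generated by the invariant monomials. The ideal $\I$ is also admissible if $x^Q\in\I$ for every resonant site $(Q,j)$, because $(P+E_a,a)$ is resonant whenever $x^P$ is invariant.
\end{remark}

The first two corollaries below are Corollaries 2.1 and 2.2 of \cite{Sto15}. The third applies to every ideal.

\begin{corollary}
Let $\I$ be the resonant ideal. Assume that the $F_i$ commute, that $D$ is diophantine on $\I$, and that $x^Q\in\I$ for every resonant site $(Q,j)$. Then $F$ is holomorphically linearizable on $\I$.
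\end{corollary}
\begin{proof}
A commuting family with diagonal linear parts is conjugate, by a formal map tangent to the identity, to a family whose nonlinear terms are all resonant \cite[Theorem 4, p.~132]{Cha86}. This map linearizes $F$ on $\I$. Erasing its nonlinear terms in $\I$ normalizes it and preserves this property, by \eqref{conj} below.
\end{proof}

\begin{corollary}
If $D$ is diophantine on $(0)$ and a formal map $\Phi$ tangent to the identity conjugates $F$ to $D$, then a holomorphic one does.
\end{corollary}
\begin{proof}
Remove the resonant terms of $\Phi$, degree by degree, by composing on the right with maps $\Id-\psi$, where $\psi$ is homogeneous and resonant. These maps commute with $D$.
\end{proof}

\begin{corollary}
Let $\I$ be any monomial ideal on which $D$ is diophantine and $F$ is formally linearizable. Then $F$ is holomorphically linearizable on the smallest admissible monomial ideal containing $\I$.
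\end{corollary}
\begin{proof}
Intersections of admissible ideals are admissible, and both hypotheses pass to larger ideals.
\end{proof}

\begin{example}[The theorem fails without admissibility]\label{ex}
Take $n=3$, $l=1$, $\lambda=\exp(2\pi\mathrm i\sqrt2)$, $\I=(x_3)$ and
$$
F(x)=\Bigl(\lambda x_1,\ \lambda^{-1}x_2,\ (1+x_1x_2)\,x_3+\frac{x_1^2}{1-x_1}\Bigr).
$$
The ideal is properly embedded. Each nonzero divisor $|\mu^Q-\mu_j|$ equals $|\lambda^m-1|$ with $0<|m|\le|Q|+1$, and $|\lambda^m-1|\ge c/|m|$ for some $c>0$. Thus the linear part is diophantine on $(0)$ and on $\I$.

A graph $x_3=H(x_1,x_2)$ is invariant under $F$ exactly when
\begin{equation}\label{graph}
H(\lambda x_1,\lambda^{-1}x_2)-(1+x_1x_2)H(x_1,x_2)=\sum_{k\ge2}x_1^k .
\end{equation}
One formal solution is
$$
H_0=\sum_{k\ge2}\frac{x_1^k}{\lambda^k-1-x_1x_2}=\sum_{k\ge2}\sum_{m\ge0}\frac{x_1^k(x_1x_2)^m}{(\lambda^k-1)^{m+1}} .
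$$
The map $\Phi=(x_1,x_2,x_3+H_0)$ and its inverse are both normalized, and
$$
\Phi^{-1}\circ F\circ\Phi=(\lambda x_1,\ \lambda^{-1}x_2,\ x_3+x_1x_2x_3).
$$
So $F$ is formally linearizable on $\I$, whichever way the conjugacy is written.

A holomorphic linearization on $\I$ would send $\{x_3=0\}$ to an invariant holomorphic graph. But for $k\ge2$, equation \eqref{graph} forces the coefficient of $x_1^k(x_1x_2)^m$ in any solution to be $(\lambda^k-1)^{-m-1}$, by induction on $m$. Given $r>0$, choose $k\ge2$ with $|\lambda^k-1|<r^2$. At $x_1=x_2=r$ the corresponding terms are unbounded as $m\to\infty$. Hence every solution diverges, and $F$ is not holomorphically linearizable on $\I$.
\end{example}

\begin{remark}
The step that fails in \cite{Sto15} is Lemma 2.5. Its proof bounds $\max_i|\mu_i^{P+E_a}-\mu_{i,a}|$ from below by $\omega_k$, whereas this number is zero when $x^P$ is invariant. The same gap occurs for $\I=(0)$, where Theorem \ref{main} shows that the conclusion is still true.
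\end{remark}

\begin{remark}
Let $l=1$, let the eigenvalues $\mu_j$ have modulus one without being roots of unity, and let $\I$ be radical. Then admissibility is necessary for the conclusion to hold for all $F$.

Indeed, suppose that $x^P$ is invariant, $x_ax^P\notin\I$ and $x_jx^P\in\I$. The variables of $x_ax^P$ are the coordinates of a subspace $E$ contained in the zero set of $\I$, and $x_j$ is not among them. Let $K=\{k\ge2:\mu_a^k\ne\mu_j\}$. Define $F$ by adding $x^Px_j+\sum_{k\in K}x_a^k$ to the $j$-th component of $Dx$. Adding $\sum_{k\in K}x_a^k/(\mu_a^k-\mu_j-x^P)$ to $x_j$ gives a normalized formal linearization on $\I$. Since $x^P$ is not a power of $x_a$, the coefficient of $x_a^kx^{mP}$ in the $j$-th component of any invariant graph over $E$ is $(\mu_a^k-\mu_j)^{-m-1}$ for $k\in K$. The powers of $\mu_a$ are dense in the circle, so the graph diverges as in the example.
\end{remark}

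We now prove Theorem \ref{main}.

\paragraph{The formal solution.}
For maps without constant term, $U\equiv V$ implies $H\circ U\equiv H\circ V$ for every formal $H$, and $U\circ T\equiv V\circ T$ for every diagonal $T$. Hence $\Phi$ linearizes $F$ on $\I$ if and only if $F_i\circ\Phi\equiv\Phi\circ D_i$ for all $i$. Put $\sigma_iU=D_i^{-1}U\circ D_i$; this operator multiplies $U_{(Q,j)}$ by $\mu_i^Q/\mu_{i,j}$. The condition becomes
\begin{equation}\label{conj}
\sigma_i\phi-\phi\equiv f_i\circ\Phi\qquad(1\le i\le l).
\end{equation}
It is unaffected by erasing the monomials of $\phi$ that lie in $\I$, so the hypothesis provides a normalized solution $\Phi$. This solution is unique, since \eqref{conj} determines each active coefficient from those of lower degree.

\paragraph{The involution.}
By the same two rules,
\begin{equation}\label{group}
H\circ\Phi\equiv\Phi\circ H'(0)\quad\text{for every $H$ in the group generated by $F$.}
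\end{equation}
By compatibility, $U\mapsto\rho U\rho$ preserves congruences. Taking $H=\rho F_i\rho$, we find that $\rho\Phi\rho$ linearizes $F$ on $\I$. Compatibility also shows that $\rho\phi\rho$ has no monomial in $\I$. In each degree, the maps without resonant terms are the sums of maps $T^{-1}U\circ T-U$, with $T$ in the group generated by $D$. Conjugation by $\rho$ preserves that group, so $\rho\phi\rho$ has no resonant term. Thus $\rho\Phi\rho$ is normalized, and it equals $\Phi$.

\paragraph{Radii and chains.}
It remains to show that $\Phi$ converges. For a site $s=(Q,j)$ put
$$
\delta(s)=\max_i\Bigl|\frac{\mu_i^Q}{\mu_{i,j}}-1\Bigr|,\qquad
\Delta(s)=\begin{cases}\max(1,1/\delta(s))&\text{if $s$ is active,}\\ 1&\text{otherwise.}\end{cases}
$$
For $k\ge0$ let $\Omega_k=4\max\{\Delta(s):|s|\le2^{k+1}\}$. Define decreasing radii by
\begin{equation}\label{radii}
r_{-1}=1,\qquad (r_{k-1}/r_k)^{2^{k-1}}=2^k\,\Omega_k^n .
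\end{equation}
Since $\Omega_k\le C/\omega_{k+1}$, the diophantine condition gives $r_\infty=\lim r_k>0$. We attach to each degree the weight
$$
w(0)=1,\qquad w(p)=r_k^{\,p}\quad\text{for }2^k\le p<2^{k+1}.
$$
As the radii decrease, $w$ decreases and $w(p+q)\le w(p)w(q)$.

Let $\J$ be the monomial ideal whose monomials are the $x^P$ such that $x_bx^P\in\I$ for some $b$. It contains the first derivatives of the elements of $\I$. A \textbf{chain} is a sequence of sites $s_t=(Q_t,j_t)$, $0\le t\le m$, such that for $t\ge1$
$$
P_t:=Q_t-Q_{t-1}\in\N^n\setminus\{0\},\qquad\text{and}\qquad x^{P_t}\in\J\ \text{ if $s_t$ is active.}
$$
Its \textbf{steps} are the numbers $p_t=|P_t|$, and its \textbf{length} is their sum. The following estimate is proved at the end of this section.

\begin{proposition}\label{chain}
If a chain has length $p<2^k$ and its sites have degree at most $2^{k+1}$, then
$$
r_k^{\,p}\,\Delta(s_0)\cdots\Delta(s_m)\le\Omega_k^n\,w(p_1)\cdots w(p_m).
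$$
\end{proposition}

\paragraph{The linear system.}
Let $R_i$ be the sum of the terms of $f_i\circ\Phi$ that lie in $\I$. Since $\phi$ has no such term, \eqref{conj} says that
\begin{equation}\label{split}
f_i\circ\Phi=(\sigma_i\phi-\phi)+R_i,
\end{equation}
and the two summands have no monomial in common. Put $M_i=(\sigma_i\Phi)'$. The chain rule and the derivative of \eqref{split} give, for any formal map $v$,
\begin{equation}\label{jac}
\sigma_i(\Phi'v)=M_i\,\sigma_iv,\qquad \bigl(1+f_i'(\Phi)\bigr)\Phi'=M_i+R_i' .
\end{equation}

Fix $N=2^k$ and write $\Phi=h+u$, where $h$ collects the terms of degree at most $N$. Let $b_i$ be the part of $f_i\circ h$ of degree greater than $N$. By Taylor's formula, $f_i\circ\Phi$ and $f_i\circ h+f_i'(\Phi)u$ agree through degree $2N$. So \eqref{conj} gives $\sigma_iu-u\equiv b_i+f_i'(\Phi)u$ through degree $2N$. Write $u=\Phi'v$, so that $v$ has order greater than $N$. By \eqref{jac},
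\begin{equation}\label{lin}
\sigma_iv-v\equiv M_i^{-1}b_i+A_iv\quad\text{through degree }2N,\qquad A_i:=M_i^{-1}R_i' .
\end{equation}
The matrices $A_i$ and $\phi'$ have no constant term, and all monomials of $A_i$ lie in $\J$.

Consider the block of sites with $N<|s|\le2N$. At an active site we use \eqref{lin}, with an index $i$ that attains $\delta(s)$. At an inactive site $u_s=0$, so $v_s=-(\phi'v)_s$. In both cases
\begin{equation}\label{sys}
|v_s|\le\Delta(s)\Bigl(\beta_s+\sum_{s'}\kappa(s,s')\,|v_{s'}|\Bigr),\qquad\beta_s:=\sum_i|(M_i^{-1}b_i)_s| .
\end{equation}
Here $s=(Q,j)$, and $s'=(Q-P,j')$ runs over the sites of the block with $P\in\N^n\setminus\{0\}$. If $s$ is inactive, $\kappa(s,s')$ is the modulus of the coefficient of $x^P$ in the $(j,j')$ entry of $\phi'$. If $s$ is active, it is the sum of the corresponding moduli for the $A_i$, and so it vanishes unless $x^P\in\J$. Substituting \eqref{sys} into itself finitely many times, we obtain
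\begin{equation}\label{expand}
|v_s|\le\sum\beta_{s_0}\prod_{t=0}^m\Delta(s_t)\prod_{t=1}^m\kappa(s_t,s_{t-1}),
\end{equation}
where the sum is over the chains $s_0,\dots,s_m=s$ in the block, $m\ge0$. These chains have length less than $N$.

\paragraph{Convergence.}
For a scalar, vector or matrix series $U$, let $|U|_p$ be the sum of the moduli of all its coefficients of degree $p$. For a map we have $|U'|_{p-1}=p|U|_p$. The seminorms
$$
\|U\|_k=\sum_{p<2^k}w(p)\,|U|_p
$$
are submultiplicative, because $w$ is. Put $\varepsilon_i=\sum_pp\,2^p|f_i|_p$ and $\varepsilon=\sum_i\varepsilon_i$. Conjugating by the homothety of ratio $t>0$ multiplies $|f_i|_p$ by $t^{p-1}$ and does not change the radii. We may therefore assume that $\varepsilon\le r_\infty/80$. We claim that
\begin{equation}\label{ind}
\|\phi'\|_k\le\tfrac14(1-2^{-k})\qquad\text{for all }k\ge0 .
\end{equation}
This gives $\sum_pr_\infty^p|\phi'|_p\le\frac14$, hence the convergence of $\Phi$. For $k=0$ both sides of \eqref{ind} vanish. Assume it for some $k$, and let $N=2^k$.

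First we bound the matrices. Each component of $\Phi$ has seminorm at most $1+\|\phi'\|_k\le2$. Hence $\|f_i'(\Phi)\|_k\le\varepsilon_i/2$ and $\|(f_i\circ\Phi)'\|_k\le\varepsilon_i$. The derivative of each summand in \eqref{split} obeys the latter bound too. Thus $\|R_i'\|_k\le\varepsilon_i$ and $\|M_i-1\|_k\le\frac14+\varepsilon_i\le\frac12$. It follows that $\|M_i^{-1}-1\|_k\le1$ and
$$
\alpha:=\|\phi'\|_k+\sum_i\|A_i\|_k\le\tfrac14+2\varepsilon\le\tfrac12 .
$$

Next we bound the source term. Put $[U]=\sum_{N<p\le2N}r_k^p|U|_p$. If $U$ has order greater than $N$, then $[XU]\le\|X\|_k[U]$ for every matrix series $X$. Since $r_{k-1}^p\le w(p-1)$ for $1\le p\le N$, each component $h_j$ satisfies $\sum_pr_{k-1}^p|h_j|_p\le1+\|\phi'\|_k\le2$. Therefore $\sum_pr_{k-1}^p|f_i\circ h|_p\le\varepsilon_i$, and \eqref{radii} gives
$$
\sum_sr_k^{|s|}\beta_s\le2\sum_i[b_i]\le2\varepsilon\,(r_k/r_{k-1})^N\le2\varepsilon\,4^{-k}\Omega_k^{-n}.
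$$

Finally, multiply \eqref{expand} by $r_k^{|s|}$, sum over the block, and apply Proposition \ref{chain}. For each $s'$ we have $\sum_sw(|s|-|s'|)\,\kappa(s,s')\le\alpha$. Summing over $s_m,\dots,s_1$ in turn, we get
$$
[v]\le\Omega_k^n\Bigl(\sum_{m\ge0}\alpha^m\Bigr)\sum_{s_0}r_k^{|s_0|}\beta_{s_0}\le4\varepsilon\,4^{-k}.
$$
So $[u]\le\frac54[v]\le5\varepsilon\,4^{-k}$, and
$$
\|\phi'\|_{k+1}-\|\phi'\|_k=\sum_{N<p\le2N}p\,r_k^{p-1}|\phi|_p\le\frac{2N}{r_\infty}[u]\le\frac{2^{-k}}8 .
$$
This proves \eqref{ind} for $k+1$.

\paragraph{The small divisors.}
Only Proposition \ref{chain} is left. It rests on the next lemma, the one place where admissibility is used.

\begin{lemma}\label{sep}
A chain of length less than $2^k$ has at most $n$ sites with $\Delta(s)>\Omega_k$.
\end{lemma}
\begin{proof}
Otherwise two such sites have the form $(Q,j)$ and $(Q+P,j)$, with $P\in\N^n$ and $0<|P|<2^k$. Both are active. For each $i$, the numbers $\mu_i^Q/\mu_{i,j}$ and $\mu_i^{Q+P}/\mu_{i,j}$ are within $1/\Omega_k\le1/4$ of $1$. Taking their quotient gives $|\mu_i^P-1|<4/\Omega_k$.

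Choose a variable $x_a$ dividing $x^Q$. Then $x_ax^P$ divides $x^{Q+P}$, so it is not in $\I$. The site $s=(P+E_a,a)$ has degree at most $2^k$, and $\delta(s)=\max_i|\mu_i^P-1|<4/\Omega_k$. By the definition of $\Omega_k$ it is not active. It is therefore resonant, which means that $x^P$ is invariant. By admissibility no $x_bx^P$ lies in $\I$, that is, $x^P\notin\J$. But the chain reaches the active site $(Q+P,j)$ by a monomial of $\J$ which divides $x^P$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
For a chain $c$, let $d_1\ge d_2\ge\cdots$ be the numbers $\Delta(s_t)$ in decreasing order, followed by $1$'s. Put $\pi(c)=\prod_{q>n}d_q$. Under the hypotheses of the proposition $d_1\cdots d_n\le\Omega_k^n$. So it suffices to show that every chain of length $p<2^k$ satisfies
$$
r_k^{\,p}\,\pi(c)\le w(p_1)\cdots w(p_m).
$$
We use induction on $k$. For $k=0$ the chain has one site and both sides equal $1$. Let $k\ge1$. If $p<2^{k-1}$, the claim follows from $r_k\le r_{k-1}$.

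Otherwise, cut the chain at the step $p_t$ where the sum $p_1+\dots+p_t$ first reaches $2^{k-1}$. The pieces $c_1=(s_0,\dots,s_{t-1})$ and $c_2=(s_t,\dots,s_m)$ have lengths $\ell_1,\ell_2<2^{k-1}$. The factors omitted from $\pi(c_1)$ and $\pi(c_2)$ have product at most $d_1\cdots d_{2n}$, and $d_{n+1}\le\Omega_k$ by Lemma \ref{sep}. Hence $\pi(c)\le\Omega_k^n\pi(c_1)\pi(c_2)$. Since $p\ge2^{k-1}$, \eqref{radii} gives $r_k^p\,\Omega_k^n\le r_{k-1}^p$, and so
$$
r_k^{\,p}\,\pi(c)\le\bigl(r_{k-1}^{\ell_1}\pi(c_1)\bigr)\;r_{k-1}^{p_t}\;\bigl(r_{k-1}^{\ell_2}\pi(c_2)\bigr).
$$
The middle factor is at most $w(p_t)$, because $p_t<2^k$. The induction hypothesis bounds the other two.
\end{proof}

The proof of Theorem \ref{main} is complete.

\section{Intersecting totally real $n$-manifolds of $(\C^n,0)$}

We check that the geometric application \cite[Theorem 3.2]{Sto15} needs no additional hypothesis. Consider finitely many germs of real analytic totally real $n$-manifolds through the origin. They are the fixed sets of anti-holomorphic involutions $\rho_i$, with linear parts $\tau_i(x)=B_i\bar x$, where $B_i\bar B_i=1$. Let $F$ be the family of the maps $F_{i,j}=\rho_i\circ\rho_j$. We assume that their linear parts $D_{i,j}=B_i\bar B_j$ are diagonal, with entries $\mu_{i,j,k}$.

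Following \cite{Sto15}, we call the manifolds \textbf{non-resonant on $\I$} if, for every $x^Q\notin\I$ with $|Q|\ge2$ and every pair $(i,k)$, some $j$ satisfies $\bar\mu_{i,j}^Q\ne\mu_{i,j,k}^{-1}$.

\begin{theorem}
Let $\I$ be a monomial ideal preserved by each map $g\mapsto\overline{g\circ\tau_i}$. Assume that, on $\I$, the manifolds are non-resonant, $D$ is diophantine and $F$ is formally linearizable. Then a holomorphic $\Phi$ linearizes $F$ on $\I$, and the components of each $\Phi^{-1}\circ\rho_i\circ\Phi-\tau_i$ are complex conjugates of elements of $\I$.
\end{theorem}
\begin{proof}
We have $B_i\bar D_{i,j}=B_j=D_{i,j}^{-1}B_i$. Given $i$ and $a$, choose $k$ such that the $(k,a)$ entry of $B_i$ is nonzero. Then $\bar\mu_{i,j,a}=\mu_{i,j,k}^{-1}$ for all $j$. Non-resonance thus implies that $x^Q\in\I$ for every resonant site $(Q,a)$. By Remark \ref{adm} the ideal is admissible, and Theorem \ref{main} provides $\Phi$. Moreover, any formal linearization on $\I$ is congruent to $\Phi$, since erasing its nonlinear terms in $\I$ normalizes it.

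Conjugation by $\rho_i$ preserves the group generated by $F$, because $\rho_iF_{j,k}\rho_i=F_{i,j}F_{k,i}$. The operation $U\mapsto\rho_iU\tau_i=(\rho_i\tau_i)(\tau_iU\tau_i)$ preserves congruences. Applying it to \eqref{group} with $H=\rho_iF_{j,k}\rho_i$ shows that $\rho_i\Phi\tau_i$ linearizes $F$ on $\I$. Hence $\rho_i\Phi\tau_i\equiv\Phi$, that is, $\Phi^{-1}\rho_i\Phi\tau_i\equiv\Id$. Composing on the right with $\tau_i$ gives the result.
\end{proof}

\end{document}
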